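\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Global inviscid limit with a no-slip wall]{The incompressible Navier-Stokes-Vlasov-Fokker-Planck equations with a no-slip wall: global inviscid limit and Prandtl expansion}
\author{Claude}
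\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an incompressible viscous fluid carrying Brownian particles in the three-dimensional half-space, with the no-slip condition for the fluid and specular reflection for the particles. For analytic data near a Maxwellian equilibrium, we construct global solutions whose conormal analytic norms decay at a rate independent of the viscosity $\mu$. These solutions converge to a global solution of the Euler-Vlasov-Fokker-Planck system at the optimal rate $\mu^{1/4}$ in the energy norm, uniformly for $t\in[0,\infty)$. Moreover, Prandtl's boundary layer expansion holds in $L^\infty$, again uniformly in time. We assume no symmetry, no monotonicity and no compatibility with the no-slip condition. The admissible size of the initial velocity grows like the square root of the particle mass loading. Hence every velocity field in an $L^2$-dense analytic class, however large, is covered once the loading is large enough.
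\end{abstract}

\maketitle

\section{Introduction}

Sprays, aerosols and dusty gases are modelled by a kinetic equation coupled to fluid equations through a drag force \cite{Williams}, and the stabilizing effect of dust on wall-bounded flows has been discussed at least since Saffman \cite{Saffman}. In the half-space $\Omega=\{x=(y,z)\in\R^2\times(0,\infty)\}$ we study the Navier-Stokes-Vlasov-Fokker-Planck (NS-VFP) system
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_tu+u\cdot\nabla u+\nabla P-\mu\Delta u=\int_{\R^3}(v-u)F\dd v,\qquad \dv u=0,\\
&\partial_tF+v\cdot\nabla F=\dv_v\big((v-u)F+\nabla_vF\big).
\end{aligned}\right.
\end{equation}
Here $u=(u_\parallel,u_3)$ and $P$ are the velocity and pressure of the fluid, and $F(t,x,v)\geq0$ is the density of particles with velocity $v=(v_\parallel,v_3)$. The fluid sticks to the wall and the particles bounce off it:
\begin{equation}\label{bc}
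u|_{z=0}=0,\qquad F(t,y,0,v_\parallel,v_3)=F(t,y,0,v_\parallel,-v_3).
\end{equation}
We work around the equilibrium $(0,NM)$, where $M=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $N\geq1$ is the mass loading, that is, the ratio of particle mass to fluid mass. For $\mu=0$, \eqref{sys} is the Euler-VFP system, and the first condition in \eqref{bc} is replaced by $u_3|_{z=0}=0$.

For fixed $\mu>0$, global weak solutions of NS-VFP were constructed by Chae, Kang and Lee \cite{CKL}. The equilibrium was shown to be stable by Goudon, He, Moussa and Zhang \cite{GHMZ} on the torus, and by Li, Liu and Yang \cite{LLY} in bounded domains. Carrillo, Duan and Moussa \cite{CDM} found that friction alone yields small global solutions of Euler-VFP; see also \cite{Ni}.

Li, Ni, Shou and Wang \cite{LNSW} asked whether this weak dissipation makes the inviscid limit valid for all time. They proved that it does for small data in $\R^3$, even with variable fluid density, and obtained the rate $\mathcal O(\mu)$. For compressible fluids, the finite-time limit of \cite{LWW} has been followed by global results in \cite{LNW,LS}. None of these inviscid limits involves a boundary, and they all rest on Lipschitz bounds for $u$ that are uniform in $\mu$.

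Such bounds are false at a no-slip wall, where $u$ changes by an amount independent of $\mu$ across a layer of width $\sqrt\mu$. Even without particles, the inviscid limit is then a classical difficulty \cite{Kato}. Sammartino and Caflisch \cite{SC} justified Prandtl's description of the layer for analytic data. Other proofs and larger classes of data were found in \cite{Maekawa,WWZ,NN,KVW,FWang,KNVW,ACS}. These results hold for a short time. Prandtl solutions may blow up \cite{EE}, and boundary layers may be unstable in Sobolev spaces \cite{Grenier,GN}. Global results are available for the Prandtl equation alone with small analytic data \cite{PZ}, and for the inviscid limit under Navier boundary conditions \cite{BHIW}. To our knowledge, the no-slip inviscid limit for \eqref{sys} has not been established before, even locally in time.

In this paper we answer the question of \cite{LNSW} in the presence of a no-slip wall, for analytic data and constant fluid density. Both the inviscid limit and Prandtl's expansion are shown to hold uniformly on the whole time axis.

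\subsection{Main results}

Write $F=N(M+f)$, $n_f=\int f\dd v$ and $j_f=\int vf\dd v$. Then \eqref{sys} becomes
\begin{equation}\label{pert}
\left\{\begin{aligned}
&\partial_tu+u\cdot\nabla u+\nabla P-\mu\Delta u=N(j_f-u-n_fu),\qquad\dv u=0,\\
&\partial_tf+v\cdot\nabla f=\dv_v(\nabla_vf+vf-uM-uf),\\
&(u,f)|_{t=0}=(u_0,f_0).
\end{aligned}\right.
\end{equation}
A field is called \emph{solenoidal} if it is divergence free and tangent to the wall. We always extend the unknowns to $z<0$ by reflection: $u_\parallel$ is even, $u_3$ is odd, and $f$ is even in $(z,v_3)$. Let $\cH=L^2(\Omega\times\R^3;M^{-1}{\rm d}x\dd v)$.

By a \emph{solution} with $\mu>0$ we mean a pair such that, locally in time,
\[
u\in C_tL^2\cap L^2_tH^1_0\cap L^\infty_{t,x},\qquad f\in L^\infty_t\big(\cH\cap L^\infty_xL^2(M^{-1}{\rm d}v)\big),
\]
the fluid equations hold weakly in $\Omega$, and the kinetic equation holds weakly in $\R^3\times\R^3$. The last requirement is the weak form of specular reflection. For $\mu=0$ we replace $L^2_tH^1_0$ by the solenoidal fields in $L^\infty_t(H^1\cap W^{1,\infty})$.

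We next define the norms. For a function of $z$, let $|w|_p=\|w\|_{L^p_z}$. For a function of $(z,v)$, let $|w|_p=\esssup_ve^{|v|^2/3}\|w(\cdot,v)\|_{L^p_z}$. In both cases $|w|_B=|w|_2+|w|_\infty$. Denote by $\hat w(k)$ the Fourier transform in $y$, and put
\[
Z=z\partial_z+v_3\partial_{v_3},\qquad w_m=\frac{Z^mw}{m!},\qquad Q_\ell=\ell+[-\tfrac12,\tfrac12)^2,\qquad\jb{\ell,m}=1+|\ell|+m,
\]
where $\ell\in\mathbb Z^2$ and $m\geq0$ is an integer. For a fixed $\delta>0$ and $r,s\geq0$, set
\begin{align*}
\|w\|_{X^s_r}&=\sum_{\ell,m}\jb{\ell,m}^s\delta^me^{r\jb{\ell,m}}\int_{Q_\ell}|\hat w_m(k)|_\infty\dd k,\\
\|w\|_{Y^s_r}&=\sum_{\ell,m}\jb{\ell,m}^s\delta^me^{r\jb{\ell,m}}\esssup_{k\in Q_\ell}|\hat w_m(k)|_B.
\end{align*}
These norms express analyticity in a strip in $y$ and in a sector in $(z,v_3)$. Finally, let $\jb t=1+t$ and
\[
h_0(t)=\jb t^{-5/4},\qquad h(t)=\sqrt Ne^{-Nt/2}+h_0(t).
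\]

The first theorem gives global solutions with bounds that do not depend on the viscosity.

\begin{thm}\label{T1}
There is an absolute constant $\delta_0>0$ such that, for each $\delta\in(0,\delta_0]$, there are $\eps_0,C_0>0$ depending only on $\delta$ with the following property. Let $N\geq1$ and $0<\mu\leq1$. Suppose that $u_0$ is solenoidal, $M+f_0\geq0$, and
\[
\eps:=N^{-1/2}\|u_0\|_{Y^2_\delta}+\|f_0\|_{Y^2_\delta}\leq\eps_0.
\]
Then \eqref{pert}, \eqref{bc} has a unique global solution $(u^\mu,f^\mu)$. It satisfies $M+f^\mu\geq0$ and, for all $t\geq0$,
\begin{equation}\label{decay}
\begin{gathered}
\|u^\mu(t)\|_{X^1_{\delta/2}}\leq C_0\eps h(t),\qquad\|f^\mu(t)\|_{X^1_{\delta/2}}\leq C_0\eps h_0(t),\\
\|u^\mu(t)\|_{L^2}+\|f^\mu(t)\|_{\cH}\leq C_0\eps\sqrt N\jb t^{-1/2}.
\end{gathered}
\end{equation}
\end{thm}

To pass to the limit we require one normal derivative of the reflected data. For $f_0$, this includes the specular condition.

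\begin{thm}[Global inviscid limit]\label{T2}
There is $\eps_1\in(0,\eps_0]$, depending only on $\delta$, such that the following holds. Let the data be as in Theorem \ref{T1}, independent of $\mu$, with
\begin{equation}\label{small}
\eps:=N^{-1/2}\|(u_0,\partial_zu_0)\|_{Y^2_\delta}+\|(f_0,\partial_zf_0)\|_{Y^2_\delta}\leq\eps_1.
\end{equation}
Then the Euler-VFP system has a unique global solution $(u^0,f^0)$, and it satisfies \eqref{decay}. For $0<\mu\leq1$,
\begin{equation}\label{rate}
\sup_{t\geq0}\big(\|(u^\mu-u^0)(t)\|_{L^2}+\|(f^\mu-f^0)(t)\|_{\cH}\big)+\Big(\mu\int_0^\infty\|\nabla u^\mu\|_{L^2}^2\dd t\Big)^{1/2}\leq C_1\mu^{1/4},
\end{equation}
where $C_1$ depends only on $\delta$ and $N$.
\end{thm}

Let $\bar u=u^0_\parallel|_{z=0}$ and $\bar n=n_{f^0}|_{z=0}$. In the variable $\zeta=z/\sqrt\mu$, the boundary layer is governed by the following Prandtl system for $U(t,y,\zeta)\in\R^2$:
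\begin{equation}\label{prandtl}
\left\{\begin{aligned}
&\partial_tU+U\cdot\nabla_yU+W\partial_\zeta U-\partial_\zeta^2U+N(1+\bar n)(U-\bar u)=\partial_t\bar u+\bar u\cdot\nabla_y\bar u,\\
&W=-\int_0^\zeta\dv_yU\dd\zeta',\qquad U|_{\zeta=0}=0,\qquad U|_{\zeta=\infty}=\bar u,\qquad U|_{t=0}=\bar u|_{t=0}.
\end{aligned}\right.
\end{equation}

\begin{thm}[Global Prandtl expansion]\label{T3}
Under the assumptions of Theorem \ref{T2}, system \eqref{prandtl} has a global solution $U=\bar u+b$ with $(1+\zeta)^2|b(t,y,\zeta)|\leq C_0\eps h(t)$. For $0<\mu\leq1$,
\begin{equation}\label{expansion}
\sup_{t\geq0}\Big(\Big\|u^\mu-u^0-\Big(b\Big(t,y,\frac z{\sqrt\mu}\Big),0\Big)\Big\|_{L^\infty_x}+\big\|e^{|v|^2/3}(f^\mu-f^0)\big\|_{L^\infty_{x,v}}\Big)\leq C_1\mu^{1/6}.
\end{equation}
If $\bar u\not\equiv0$, then $\liminf_{\mu\to0}\mu^{-1/4}\sup_t\|(u^\mu-u^0)(t)\|_{L^2}>0$, so the rate in \eqref{rate} is optimal.
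\end{thm}

\begin{rem}
The initial velocity need not be small. Take $f_0=0$ and any solenoidal $u_0$ with $\|(u_0,\partial_zu_0)\|_{Y^2_\delta}<\infty$. All three theorems apply as soon as $N\geq\max\{1,\eps_1^{-2}\|(u_0,\partial_zu_0)\|_{Y^2_\delta}^2\}$. This covers every solenoidal field of the form (polynomial)$\times e^{-|x|^2}$, and these fields are dense among the solenoidal fields in $L^2(\Omega)$. The loading is fixed before $\mu\to0$, so the Reynolds number $|\bar u|/\sqrt{\mu N}$ of the layer tends to infinity.
\end{rem}

\begin{rem}
The datum $u_0$ need not vanish on the wall. Theorem \ref{T1} involves no unweighted normal derivative, so it also applies to data that already contain a boundary layer.
\end{rem}

\begin{rem}
Our theorems do not contain those of \cite{LNSW}, which allow Sobolev data and variable density. The instabilities of \cite{Grenier,GN} grow at rates of order $\mu^{-1/2}$, against which a fixed friction is negligible. This is why we work with analytic data. We do not claim that the exponent in \eqref{expansion} is optimal.
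\end{rem}

\subsection{Difficulties, strategies and novelty}

The first difficulty is that $\partial_zu^\mu$ is unbounded as $\mu\to0$. Our analytic estimates avoid this derivative. We write $u_3\partial_z=(u_3/z)Z$ and use Ukai's formula \cite{Ukai}, as in \cite{SC}, to bound the Stokes semigroup on $L^\infty_z$ uniformly in $\mu$. The nonlinearity then loses one conormal derivative. We recover it by shrinking the radius of analyticity, in the manner of \cite{Chemin,PZ}. Conormal analytic spaces are used, for instance, in \cite{WWZ,NN,KVW,IKS}.

The second difficulty is that $z\partial_z$ does not commute with kinetic transport, so the particles could destroy the conormal analyticity of the fluid. We dilate $z$ and $v_3$ together by a complex factor, borrowing the idea of complex scaling from spectral theory \cite{AC}. This preserves both transport and specular reflection, and only makes one diffusion coefficient complex.

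The main difficulty is that the radius stays positive only if $u$ is integrable in time. Drag conserves the total momentum, so there is no spectral gap. In addition, complex dilation destroys the symmetry behind the energy method of \cite{CDM,LNSW}. Instead we eliminate the particles from the linearized problem. What remains is a no-slip Stokes problem with memory, whose Laplace-Fourier symbol is the scalar
\[
\mathfrak m(\lambda,q)=\lambda+N\big(1-K(\lambda,q)\big)+\mu q,\qquad K(\lambda,q)=\int_0^\infty e^{-(\lambda+1)t-q(t-1+e^{-t})}\dd t,
\]
where $q$ is the squared spatial frequency. This symbol is sectorial, uniformly in $\mu$ and $N$. Sectoriality survives complex dilation and restriction to fields that vanish on the wall, and it gives the integrable rate $t^{-5/4}$.

With these bounds, Kato's corrector \cite{Kato} and a relative energy inequality give \eqref{rate}; compare the conditional criterion in \cite{CEIV}. For \eqref{expansion} we must also control particles that graze the layer. They are the source of the exponent $1/6$ in our estimate.

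\subsection{Outline of the paper}
Section 2 treats the Fokker-Planck and Stokes semigroups under complex dilation. Section 3 analyzes the coupled linear problem and proves Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in Section 4. The appendix contains product and convolution inequalities.

\section{Preliminaries}

\subsection{Notations}
The constant in $A\lesssim B$ may depend on $\delta$ and on the index $s$, but not on $t$, $k$, $\mu$ or $N$. We write $\lesssim_N$ when it may also depend on $N$. The letter $c$ denotes small positive absolute constants. The symbol $*$ is convolution in time over $[0,t]$, and a tilde denotes the Laplace transform. Time integrals are taken pointwise and estimated by Minkowski's inequality. We set
\[
\kappa=|k|,\qquad\kappa_*=\min\{\kappa,1\},\qquad\Theta(t)=1+t^{-1/2},
\]
and we disregard the null set $k=0$.

Let $E^s_r$ be the norm obtained from $X^s_r$ by replacing $|\cdot|_\infty$ with $|\cdot|_B$. Then
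\begin{equation}\label{emb}
\|w\|_{L^\infty}\lesssim\|w\|_{X^s_r}\leq\|w\|_{E^s_r}\leq\|w\|_{Y^s_r},\qquad\|w\|_{L^2}^2\lesssim\|w\|_{E^0_0}\|w\|_{Y^0_0}.
\end{equation}
For functions of $(x,v)$, the last inequality holds with $\cH$ in place of $L^2$.

We use the three decreasing radii
\[
r_j(t)=\delta\Big(1-\frac j4-\frac1{48}\int_0^th\Big),\qquad j=0,1,2.
\]
Since $\int_0^\infty h\leq6$, each of them loses at most $\delta/8$. For $V\in\{X,E,Y\}$ and time-independent $w$, differentiating $\|w\|_{V^s_{r_j(t)}}$ in $t$ gives
\begin{equation}\label{gain}
\int_\tau^\infty h(t)\|w\|_{V^{s+1}_{r_j(t)}}\dd t\leq\frac{48}\delta\|w\|_{V^s_{r_j(\tau)}}.
\end{equation}

The field $Z$ generates the dilations $D_\theta w(z,v)=w(e^\theta z,v_\parallel,e^\theta v_3)$. Let $\theta_*\in(0,1)$ be a small absolute constant, fixed in the proofs below, and let $\delta_0=\theta_*/6$. Consider an operator $A$ acting in $z$, or in $(z,v)$, between two of the norms $|\cdot|$. We call $A$ \emph{admissible with bound $a$} if $D_\theta AD_{-\theta}$ extends from real $\theta$ to a holomorphic family on $|\theta|<\theta_*$ with operator norm at most $a$. Compositions and time convolutions of admissible operators are admissible. The maps $f\mapsto n_f$, $f\mapsto j_f$ and $u\mapsto uM$ are admissible with absolute bounds.

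\begin{lem}\label{Ladm}
Let $0\leq r\leq\delta\leq\delta_0$, and let $A$ act at frequency $k$ by an admissible operator $A(k)$.

{\rm(i)} A bound $a$ on $|\cdot|_\infty$ gives norm $\lesssim a$ on $X^s_r$. A bound $a$ on $|\cdot|_B$ gives norm $\lesssim a$ on $E^s_r$ and $Y^s_r$.

{\rm(ii)} A bound $ae^{-c\kappa_*^2t}$ from $|\cdot|_B$ to $|\cdot|_\infty$, respectively to $|\cdot|_B$, gives norm $\lesssim a\jb t^{-1}$ from $Y^s_r$ to $X^s_r$, respectively to $E^s_r$.
\end{lem}

\begin{proof}
If all the $\hat w_m(k)$ have finite norm, then $\theta\mapsto D_\theta\hat w(k)$ is smooth by Taylor's formula. Expand $D_\theta A\hat w=(D_\theta AD_{-\theta})D_\theta\hat w$ at $\theta=0$. If $A(k)$ has bound $a(k)$, Cauchy's estimate gives
\[
|\widehat{(Aw)}_m(k)|\leq a(k)\sum_{l\leq m}\theta_*^{l-m}|\hat w_l(k)|.
\]
Since $\delta e^r\leq\theta_*/2$, this convolution is bounded for our weights in $m$. For (ii), use also $\int_{Q_\ell}e^{-c\kappa_*^2t}\dd k\lesssim\jb t^{-1}$.
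\end{proof}

\subsection{Properties of the Fokker-Planck semigroup}

Let $\gamma_a$ be the centered Gaussian density with covariance $aI$. The equation $\partial_tf+v\cdot\nabla f=\dv_v(\nabla_vf+vf)$ in $\R^3\times\R^3$ is solved by the Ornstein-Uhlenbeck kernel:
\begin{equation}\label{kernel}
S(t)f(x,v)=\iint\gamma_\alpha(v-e^{-t}v')\,\gamma_\sigma\big(x-x'-\beta(v+v')\big)f(x',v')\dd x'{\rm d}v',
\end{equation}
where $\alpha=1-e^{-2t}$, $\beta=\tanh(t/2)$ and $\sigma=\sigma(t)=2t-4\beta\sim\min\{t^3,t\}$. It commutes with the reflection. Letting $S$ act componentwise, define
\[
\cJ(t)f=e^{-t}n_{S(t)(vf)},\qquad\cG(t)u=-e^{-t}\dv_vS(t)(uM),\qquad\cK(t)=e^{-t}e^{\omega(t)\Delta},
\]
where $\omega(t)=t-1+e^{-t}$ and the heat semigroup acts on reflected fields in $\R^3$. Let $\PP$ be the Leray projector of $\Omega$. It agrees with the Leray projector of $\R^3$ on reflected fields.

\begin{lem}\label{Lkin}
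{\rm(i)} On $|\cdot|_2$ and on $|\cdot|_\infty$, the operator $S(t)$ is admissible with bound $Ce^{-c\kappa_*^2t}$, and $S(t)\dv_v$ and $\dv_vS(t)$ are admissible with bound $C\Theta(t)e^{-c\kappa_*^2t}$. The operators $\cJ(t)$ and $\cJ(t)\dv_v$ have the bounds of $S(t)$ and $S(t)\dv_v$, multiplied by $e^{-t}$. From $|\cdot|_2$ to $|\cdot|_\infty$, all these bounds hold with the extra factor $\sigma(t)^{-1/4}$.

{\rm(ii)} We have $\PP j_{S(t)f}=\PP\cJ(t)f$. If $u$ is solenoidal, then
\[
-S(t)\dv_v(uM)=\cG(t)u,\qquad j_{\cG(t)u}=\cK(t)u.
\]
\end{lem}

\begin{proof}
(i) Conjugation by $D_\theta$ multiplies the variances $\alpha$ and $\sigma$ in the third coordinate by $e^{-2\theta}$, and changes nothing else in \eqref{kernel}. For small $\theta_*$, the one-dimensional Gaussians satisfy
\[
|\gamma_{e^{-2\theta}a}|+\sqrt a\,|\gamma'_{e^{-2\theta}a}|\leq C\gamma_{3a/2}.
\]
The convolution in $y$ is a multiplier of modulus $e^{-\sigma\kappa^2/2}$, and $e^{-\sigma\kappa^2/4}\lesssim e^{-c\kappa_*^2t}$. Apply Young's inequality in $z$, followed by
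\[
\int\gamma_{3\alpha/2}(v-e^{-t}v')e^{-|v'|^2/3}\dd v'=e^{-|v|^2/3}.
\]
This gives the bounds for $S$. A derivative of the kernel in $v$ or $v'$ costs $\alpha^{-1/2}+\beta\sigma^{-1/2}\lesssim\Theta(t)$. For $\cJ$ we integrate in $v$ first, and the factor $v'$ is absorbed by $e^{-|v'|^2/3}$.

(ii) Use $(v-e^{-t}v')\gamma_\alpha=-\alpha\nabla_v\gamma_\alpha$ and integrate by parts. This gives $j_{Sf}=\cJ f-\alpha\beta\nabla n_{Sf}$, and $\PP$ kills the gradient. Differentiating the kernel gives
\[
S\nabla_v=\big(e^{-t}\nabla_v+(1-e^{-t})\nabla_x\big)S.
\]
Since $\dv u=0$ in $\R^3$, the second identity follows. Finally, $j_{\cG u}=e^{-t}n_{S(uM)}$, and $n_{S(uM)}$ is the convolution of $u$ with a Gaussian of variance $\sigma+2\beta^2(1+e^{-t})=2\omega(t)$.
\end{proof}

\subsection{Properties of the Stokes semigroup}

Let $\mathcal A$ be the Stokes operator with the no-slip condition. Put $T(t)=e^{-Nt}e^{-\mu t\mathcal A}\PP$, with $T(t)=e^{-Nt}\PP$ when $\mu=0$.

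\begin{lem}\label{Lstokes}
On $|\cdot|_2$ and on $|\cdot|_\infty$, the operator $T(t)$ is admissible with bound $Ce^{-Nt}$. For $\operatorname{Re}\lambda\geq-\frac12$, $\widetilde T(\lambda)$ is admissible with bound $C/(N+|\lambda|)$.
\end{lem}

\begin{proof}
At frequency $k$, the entries of $\PP$ are bounded combinations of the identity and of the convolutions with $\kappa e^{-\kappa|z|}$ and $\kappa\operatorname{sgn}(z)e^{-\kappa|z|}$. Dilation replaces $\kappa$ by $e^\theta\kappa$, so $\PP$ is admissible. The same holds for $I_\kappa\phi(z)=\kappa\int_0^ze^{-\kappa(z-z')}\phi(z')\dd z'$.

We recall Ukai's formula. Put $u_k=i\kappa^{-1}k\cdot\hat u_\parallel$, $u_\perp=\kappa^{-1}k^\perp\cdot\hat u_\parallel$ and $\iota u=(\hat u_3-u_k,u_\perp)$. A solenoidal field satisfies $\kappa u_k+\partial_z\hat u_3=0$ and $\hat u_3(0)=0$. It is therefore recovered from $\iota u=(\phi,\psi)$ by the admissible map
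\[
J:\qquad\hat u_3=I_\kappa\phi,\quad u_k=I_\kappa\phi-\phi,\quad u_\perp=\psi.
\]
The Stokes pressure is harmonic, hence a multiple of $e^{-\kappa z}$, and $\iota$ annihilates its gradient. Thus $e^{-\mu t\mathcal A}=Je^{\mu t\Delta_D}\iota$, where $\Delta_D=\partial_z^2-\kappa^2$ has the Dirichlet condition.

After odd extension and dilation, $e^{\mu t\Delta_D}$ is the convolution with $e^{-\mu t\kappa^2}\gamma_{2\mu te^{-2\theta}}$. Likewise, $(\lambda+N-\mu\Delta_D)^{-1}$ is the convolution with $(2\lambda')^{-1}\rho e^{-\rho|z|}$, where $\lambda'=\lambda+N+\mu\kappa^2$ and $\rho=e^\theta(\lambda'/\mu)^{1/2}$. Since $|\arg\rho|\leq\pi/4+\theta_*$ and $|\lambda'|\gtrsim N+|\lambda|$, both claims follow.
\end{proof}

\subsection{A relative energy inequality}

\begin{lem}\label{Lenergy}
Let $(u,f)$ and $(u',f')$ be solutions, possibly with different viscosities. Put $\varphi=f-f'$, and let $\mathfrak f$ be the difference of the right-hand sides of their fluid equations. For every $a\in L^2_tL^2_x$,
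\[
\frac N2\frac{\rm d}{{\rm d}t}\|\varphi\|_\cH^2+\int_\Omega\mathfrak f\cdot(u-u'-a)\dd x\leq N\big(\|uf-u'f'\|_\cH^2+\|a\|_{L^2}^2\big).
\]
\end{lem}

\begin{proof}
Let $\mathcal D=\nabla_v\varphi+v\varphi-(u-u')M$ and $\mathcal B=uf-u'f'$. Then
\[
\partial_t\varphi+v\cdot\nabla\varphi=\dv_v(\mathcal D-\mathcal B),\qquad\mathfrak f=N\int(\mathcal D-\mathcal B)\dd v.
\]
We apply the standard energy identity in $\R^3\times\R^3$, which is justified by mollification in $x$. It shows that the left-hand side equals $-N(\mathcal D-\mathcal B,\mathcal D+aM)_\cH$. This is at most $\frac N4\|\mathcal B+aM\|_\cH^2$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

In this section $0\leq\mu\leq1$, and we omit the superscript $\mu$. Define the operator family $R$ by the Volterra equation
\begin{equation}\label{volterra}
R=T+NT*\cK*R.
\end{equation}
The operator $\cK(t)$ is admissible on $|\cdot|_2$ and $|\cdot|_\infty$ with bound $Ce^{-t}$. Hence the Neumann series converges, and $R(t)$ is admissible with an exponentially growing bound. Given sources $g(t,x)$ and $G(t,x,v)$, set
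\begin{equation}\label{lin}
\begin{gathered}
u=R(t)u_0+NR*g^\sharp,\qquad g^\sharp=g+\cJ(t)f_0+\cJ*\dv_vG,\\
f=S(t)f_0+\cG*u+S*\dv_vG.
\end{gathered}
\end{equation}
The field $u$ is solenoidal. By \eqref{volterra} and Lemma \ref{Lkin}(ii),
\[
u=T(t)u_0+NT*(j_f+g),\qquad f=S(t)f_0+S*\dv_v(G-uM).
\]
Thus $(u,f)$ solves \eqref{pert} in Duhamel form when
\begin{equation}\label{fix}
g=-N^{-1}u\cdot\nabla u-n_fu,\qquad G=-uf.
\end{equation}

In the rest of this section, norms at time $t$ are taken with radius $r_0(t)$. Define
\begin{align*}
\|g\|_{\mathcal S}&=\sup_t\frac{\|g\|_{Y^1}}h+\int_0^\infty\|g\|_{Y^2}\dd t,\qquad
\|f\|_{\mathcal F}=\sup_t\|f\|_{Y^1}+\int_0^\infty h\|f\|_{Y^2}\dd t,\\
\|u\|_{\mathcal U}&=\sup_t\frac{\|u\|_{X^1}}h+\int_0^\infty\|u\|_{X^2}\dd t+\frac1N\sup_t\|u\|_{Y^2}+\frac1N\int_0^\infty h\|u\|_{Y^3}\dd t.
\end{align*}

\begin{prop}\label{Plin}
Let $A=N^{-1/2}\|u_0\|_{Y^2_\delta}+\|f_0\|_{Y^2_\delta}+\|(g,G)\|_{\mathcal S}$. The pair \eqref{lin} satisfies $\|u\|_{\mathcal U}+\|f\|_{\mathcal F}\lesssim A$ and
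\begin{equation}\label{extra}
\|u\|_{Y^1}\lesssim A(1+h),\qquad\|f\|_{X^1}\lesssim Ah_0,\qquad\|(u,f)\|_{E^1}\lesssim A\big(h+\jb t^{-1}\big).
\end{equation}
\end{prop}

The proof occupies the next two subsections.

\subsection{Decay for the coupled linear problem}

Let $\xi\in\R$ be dual to $z$, and put $q_\theta=\kappa^2+e^{-2\theta}\xi^2$. For a small absolute constant $c_0\in(0,\frac12]$, define
\begin{gather*}
\Sigma=\big\{\lambda:\operatorname{Re}\lambda>-c_0\min\{1,\kappa^2+|\operatorname{Im}\lambda|\}\big\},\\
\nu=\min\{1,|\lambda|+q_0\},\qquad\varpi=|\lambda|+N\nu+\mu q_0.
\end{gather*}
The symbol of $D_\theta\widetilde\cK(\lambda)D_{-\theta}$ is $K(\lambda,q_\theta)$.

\begin{lem}\label{Lsymbol}
If $c_0$ and $\theta_*$ are small, then for $\lambda\in\Sigma$ with $\pm\operatorname{Im}\lambda\geq0$ and for $|\theta|<\theta_*$,
\[
|K(\lambda,q_\theta)|\lesssim\frac1{1+|\lambda|+|\xi|},\qquad|\mathfrak m(\lambda,q_\theta)|\lesssim\varpi\lesssim\operatorname{Re}\big(e^{\mp i\pi/4}\mathfrak m(\lambda,q_\theta)\big).
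\]
\end{lem}

\begin{proof}
Let $\operatorname{Re}\lambda\geq-\frac12$ and $|\arg q|\leq\pi/4$. Since $\omega(t)\sim\min\{t^2,t\}$, we have $|K|\lesssim(1+|q|)^{-1/2}$. Integration by parts gives
\[
|(\lambda+1)K|\leq1+\int_0^\infty|q|\omega'e^{-\omega\operatorname{Re}q}\dd t\lesssim1.
\]
This proves the first claim. Differentiating under the integral also gives
\begin{equation}\label{dK}
|\partial_\lambda K|\lesssim1,\qquad|q\partial_qK|\lesssim\min\{1,|q|\}.
\end{equation}

For the other claims, suppose first that $\theta=0$, $\operatorname{Re}\lambda\geq0$ and $\operatorname{Im}\lambda\geq0$. The function $e^{-(\operatorname{Re}\lambda+1)t-q_0\omega(t)}$ is positive and decreasing, so its sine transform is nonnegative. Hence $\operatorname{Im}K\leq0$. Also $|K|\leq1$. All three terms of $\mathfrak m$ therefore lie in the closed first quadrant. Next,
\[
|1-K(\lambda,q_0)|\geq1-K(0,q_0)\gtrsim\min\{1,q_0\},\qquad\Big|1-K(\lambda,q_0)-\frac\lambda{1+\lambda}\Big|\lesssim\min\{1,q_0\}.
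\]
Together these give $|1-K|\sim\nu$, which proves the claims in this case. Complex conjugation treats $\operatorname{Im}\lambda\leq0$.

For general $\lambda\in\Sigma$, let $\lambda_0=\max\{\operatorname{Re}\lambda,0\}+i\operatorname{Im}\lambda$. Then $|\lambda-\lambda_0|\leq c_0\nu$, so the values of $\varpi$ at $\lambda$ and $\lambda_0$ are comparable. Moreover $|q_\theta-q_0|\lesssim\theta_*q_0$. By \eqref{dK} and $N\geq1$,
\[
|\mathfrak m(\lambda,q_\theta)-\mathfrak m(\lambda_0,q_0)|\lesssim(c_0+\theta_*)\varpi.
\]
This error is absorbed when $c_0$ and $\theta_*$ are small.
\end{proof}

\begin{lem}\label{LR}
We have $R=T+N^{-1}R_1$, where $R_1(t)$ is admissible from $|\cdot|_B$ to $|\cdot|_2$ with bound $Ce^{-c\kappa_*^2t}$, and from $|\cdot|_B$ to $|\cdot|_\infty$ with bound $C\jb t^{-1/4}e^{-c\kappa_*^2t}$.
\end{lem}

\begin{proof}
\emph{Step 1: the resolvent.} Fix $k$. In this proof a hat denotes the Fourier transform in $z$ of a reflected field. Let $\mathcal V$ be the space of solenoidal fields at frequency $k$ that belong to $L^2$ if $\mu=0$, and to $H^1_0(0,\infty)$ if $\mu>0$. Then $(\int\varpi|\hat\psi|^2{\rm d}\xi)^{1/2}$ is an equivalent norm on $\mathcal V$. For large $\operatorname{Re}\lambda$, equation \eqref{volterra} says that $u=\widetilde R(\lambda)g$ belongs to $\mathcal V$ and satisfies
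\[
\int\mathfrak m(\lambda,q_0)\,\hat u\cdot\overline{\hat\psi}\dd\xi=\int\hat g\cdot\overline{\hat\psi}\dd\xi\qquad\text{for all }\psi\in\mathcal V.
\]
Let $\Lambda=\operatorname{diag}(1,1,e^\theta)$. For real $\theta$, the map $\Lambda^{-1}D_\theta$ is a bijection of $\mathcal V$. Consequently $D_\theta\widetilde R(\lambda)D_{-\theta}g=\Lambda w$, where $w\in\mathcal V$ solves
\begin{equation}\label{LM}
\int\mathfrak m(\lambda,q_\theta)\,\Lambda^2\hat w\cdot\overline{\hat\psi}\dd\xi=\int\Lambda\hat g\cdot\overline{\hat\psi}\dd\xi\qquad\text{for all }\psi\in\mathcal V.
\end{equation}
Since $|\Lambda^2-I|\lesssim\theta_*$, Lemma \ref{Lsymbol} shows that this form is bounded and, after multiplication by $e^{\mp i\pi/4}$, coercive. This holds for all $\lambda\in\Sigma$ and complex $|\theta|<\theta_*$. By the Lax-Milgram theorem, \eqref{LM} has a unique solution, which is holomorphic in $(\lambda,\theta)$ and satisfies
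\[
\int\varpi|\hat w|^2\dd\xi\lesssim\int\varpi^{-1}|\hat g|^2\dd\xi.
\]
By the identity theorem, it continues the Laplace transform of the dilated family $R$. From now on all operators are dilated.

Put $d=\min\{1,|\lambda|+\kappa^2\}$. Then $\varpi\geq N\min\{1,d+\xi^2\}$, and so $\int|K|^2\varpi^{-1}{\rm d}\xi\lesssim N^{-1}d^{-1/2}$. Plancherel's theorem and the Cauchy-Schwarz inequality give
\begin{equation}\label{res}
N|\widetilde Rg|_2\lesssim d^{-1}|g|_2,\qquad N|\widetilde\cK\widetilde Rg|_\infty\lesssim d^{-3/4}|g|_2.
\end{equation}

\emph{Step 2: inversion.} Iterating \eqref{volterra} gives
\[
R_1=N^2T*\cK*T+R_2,\qquad\widetilde R_2=N(N\widetilde T\widetilde\cK)^2\widetilde R.
\]
The first term has bound $Ce^{-t/2}$ on both $|\cdot|_2$ and $|\cdot|_\infty$. On $\Sigma$, the operators $N\widetilde T$ and $\widetilde\cK$ are uniformly bounded on both norms. By Lemma \ref{Lsymbol}, $\widetilde\cK$ has norm $\lesssim(1+|\lambda|)^{-1}$ on $L^2$, and norm $\lesssim(1+|\lambda|)^{-1/2}$ from $L^2$ to $L^\infty$. Hence
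\[
|\widetilde R_2g|_2\lesssim d^{-1}(1+|\lambda|)^{-2}|g|_2,\qquad|\widetilde R_2g|_\infty\lesssim d^{-3/4}(1+|\lambda|)^{-3/2}|g|_2.
\]
For the second estimate we used the second bound in \eqref{res} when $|\lambda|\leq1$, and the first when $|\lambda|\geq1$.

We may therefore move the Laplace inversion contour to
\[
\lambda(\tau)=\jb t^{-1}-c_0\min\{1,\kappa^2+|\tau|\}+i\tau,\qquad\tau\in\R.
\]
On this contour, $d\gtrsim\min\{1,\jb t^{-1}+|\tau|\}$ and $|e^{\lambda t}|\lesssim e^{-c\kappa_*^2t}e^{-ct\min\{1,|\tau|\}}$. For $a=1$ and $a=\frac34$,
\[
\int_\R|e^{\lambda t}|\,d^{-a}(1+|\tau|)^{-3/2}\dd\tau\lesssim\jb t^{a-1}e^{-c\kappa_*^2t}.
\]
This proves both bounds.
\end{proof}

\subsection{Time-weighted estimates}

\begin{proof}[Proof of Proposition \ref{Plin}]
By Lemmas \ref{Ladm}--\ref{Lstokes} and \ref{LR}, the operator norms at fixed $s$ and $r$ are bounded by constant multiples of the following quantities:
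\begin{equation}\label{table}
\begin{array}{c|ccc}
&Y\to Y,\ E\to E&Y\to E&Y\to X\\\hline
NR(t)&Ne^{-Nt}+1&Ne^{-Nt}+\jb t^{-1}&Ne^{-Nt}+h_0\\
S(t)&1&\jb t^{-1}&h_0\\
S(t)\dv_v&\Theta&\Theta\jb t^{-1}&\Theta h_0
\end{array}
\end{equation}
On each of $X$, $E$ and $Y$, the operator $\cJ(t)$ has norm $\lesssim e^{-t}$, while $\cJ(t)\dv_v$ and $\cG(t)$ have norm $\lesssim\Theta e^{-t}\lesssim\Theta h_0$. The radius decreases, so these bounds can be used inside time convolutions. We use Lemma \ref{Lconv} throughout. In particular, it gives $\|g^\sharp\|_{\mathcal S}\lesssim A$.

\emph{Pointwise bounds.} We have $\|u_0\|_{Y^2_\delta}\leq\sqrt NA$ and $\|g^\sharp\|_{Y^1}\lesssim Ah$. The first row of \eqref{table} gives
\[
\|u\|_{X^1}\lesssim Ah,\qquad\|u\|_{E^1}\lesssim A(h+\jb t^{-1}),\qquad\|u\|_{Y^1}\lesssim A(h+1).
\]
Inserting these bounds into the formula for $f$, we get $\|f\|_{X^1}\lesssim Ah_0$, $\|f\|_{E^1}\lesssim A\jb t^{-1}$ and $\|f\|_{Y^1}\lesssim A$.

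\emph{Higher-order bounds.} Since $R(t)$ is uniformly bounded on $Y$, Fubini's theorem and \eqref{gain} give
\[
\sup_t\|u\|_{Y^2}+\int_0^\infty h\|u\|_{Y^3}\dd t\lesssim\|u_0\|_{Y^2_\delta}+N\int_0^\infty\|g^\sharp\|_{Y^2}\dd t\lesssim NA.
\]
The functions $Ne^{-Nt}$ and $h_0$ have bounded integrals, so
\[
\int_0^\infty\big(\|u\|_{X^2}+h_0\|u\|_{Y^2}\big)\dd t\lesssim N^{-1}\|u_0\|_{Y^2_\delta}+\int_0^\infty\|g^\sharp\|_{Y^2}\dd t\lesssim A.
\]
Finally, \eqref{dual} gives
\[
\int_0^\infty h\|f\|_{Y^2}\dd t\lesssim\|f_0\|_{Y^2_\delta}+\int_0^\infty\big(h_0\|u\|_{Y^2}+\|G\|_{Y^2}\big)\dd t\lesssim A.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Let $u$ be solenoidal and $s\in\{1,2\}$. Lemma \ref{Lprod} gives
\begin{align*}
\|u\cdot\nabla u'\|_{Y^s}&\lesssim\|u\|_{X^1}\|u'\|_{Y^{s+1}}+\|u\|_{Y^{s+1}}\|u'\|_{X^1},\\
\|(uf,n_fu)\|_{Y^s}&\lesssim\|u\|_{X^1}\|f\|_{Y^s}+\|u\|_{X^s}\|f\|_{Y^1}.
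\end{align*}
By the definitions of the norms,
\begin{equation}\label{bil}
N^{-1}\|u\cdot\nabla u'\|_{\mathcal S}\lesssim\|u\|_{\mathcal U}\|u'\|_{\mathcal U},\qquad\|(uf,n_fu)\|_{\mathcal S}\lesssim\|u\|_{\mathcal U}\|f\|_{\mathcal F}.
\end{equation}
Consider the map on pairs $(g,G)$ given by \eqref{lin} followed by \eqref{fix}. By Proposition \ref{Plin} and \eqref{bil}, it sends the ball $\|(g,G)\|_{\mathcal S}\leq\eps$ into the ball of radius $C\eps^2$, with Lipschitz constant $C\eps$. It has a fixed point if $\eps_0$ is small. The bounds \eqref{decay} follow from Proposition \ref{Plin} and \eqref{emb}.

For $\mu>0$, the field $u$ solves the Stokes problem with initial value in $L^2$ and force in $L^\infty_tL^2$. Hence $u\in C_tL^2\cap L^2_{\rm loc}H^1_0$, and $(u,f)$ is a solution in our sense. The function $M+f$ solves a linear Fokker-Planck equation in $\R^3\times\R^3$ with the bounded force $u$. It is nonnegative by the maximum principle (cf.\ \cite{Degond}).

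For uniqueness, subtract two solutions, test the fluid equation with $w=u-u'$, and add Lemma \ref{Lenergy} with $a=0$. The convection term is at most $\|u'\|_{L^\infty}\|w\|_{L^2}\|\nabla w\|_{L^2}$, and $uf-u'f'=u\varphi+wf'$. Gronwall's inequality gives $w=0$ and $\varphi=0$.\hfill$\Box$

\section{Justification of the Global Inviscid Limit}

In this section \eqref{small} holds and $\eta=\sqrt\mu$.

\subsection{Proof of Theorem \ref{T2}}

\emph{Step 1: the inviscid solution.} For $\mu=0$, all the operators in \eqref{lin} are convolutions in $z\in\R$, so they commute with $\partial_z$. Their bounds do not depend on parity: in Lemma \ref{LR} one may take for $\mathcal V$ all divergence-free fields in $L^2(\R)$. Therefore Proposition \ref{Plin} remains true when every norm $\|w\|$ is replaced by $\|(w,\partial_zw)\|$. The same holds for \eqref{bil}, because
\[
\partial_z(u\cdot\nabla u')=\partial_zu_\parallel\cdot\nabla_yu'-(\dv_yu_\parallel)\partial_zu'+u\cdot\nabla\partial_zu'.
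\]
The contraction argument gives a global solution $(u^0,f^0)$ that satisfies \eqref{decay}. Since $u^0$ is Lipschitz, uniqueness follows from Lemma \ref{Lenergy} and Gronwall's inequality.

We have $\partial_tu^0=N\PP(j_{f^0}-u^0+g)$ and $r_0\geq7\delta/8$. Hence, at radius $3\delta/4$ and for every $s$,
\begin{equation}\label{bg}
\|(u^\mu,u^0,\partial_zu^0,N^{-1}\partial_tu^0)\|_{X^s}\lesssim\eps h,\qquad\|(f^\mu,f^0,\partial_zf^0)\|_{X^s}\lesssim\eps h_0.
\end{equation}
All these functions also have $Y^s$ norm $\lesssim_N1$. Regarded as functions independent of $z$, the traces $\bar u$, $\partial_t\bar u$ and $\bar n$ inherit \eqref{bg}. Interpolating between $L^1_k$ and $L^\infty_k$, we get
\begin{equation}\label{trace}
\|\bar u\|_{H^2(\R^2)}^2+\|\partial_t\bar u\|_{H^1(\R^2)}^2\lesssim_Nh.
\end{equation}

\emph{Step 2: times $t\leq1/\eta$.} Let $\chi(\zeta)=\zeta e^{-\zeta}$, and define Kato's corrector
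\[
u^K=\big(-\chi'(z/\eta)\bar u,\ \eta\chi(z/\eta)\dv_y\bar u\big).
\]
Then $w=u^\mu-u^0-u^K$ is divergence free and vanishes on the wall. By \eqref{trace},
\[
\|(u^K,\nabla_yu^K,Zu^K)\|_{L^2}^2+\mu\|\nabla u^K\|_{L^2}^2+\mu^{-1}\|z\partial_tu^K\|_{L^2}^2\lesssim_N\eta h.
\]
Put $\varphi=f^\mu-f^0$ and $\mathcal E=\|w\|_{L^2}^2+N\|\varphi\|_\cH^2$. Test the difference of the fluid equations with $w$, and use Lemma \ref{Lenergy} with $a=u^K$:
\begin{align*}
\tfrac12\mathcal E'+\mu\|\nabla w\|_{L^2}^2\leq{}&-\mu\int\nabla(u^0+u^K):\nabla w-\int\partial_tu^K\cdot w\\
&-\int\big(u^\mu\cdot\nabla u^K+(w+u^K)\cdot\nabla u^0\big)\cdot w\\
&+N\|u^\mu\varphi+(w+u^K)f^0\|_\cH^2+N\|u^K\|_{L^2}^2.
\end{align*}
By Hardy's inequality, the second integral is at most $2\|z\partial_tu^K\|_{L^2}\|\partial_zw\|_{L^2}$. By \eqref{bg} and \eqref{convect},
\[
|u^\mu\cdot\nabla u^K|\lesssim h\big(|\nabla_yu^K|+|Zu^K|\big),\qquad|\nabla u^0|\lesssim h.
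\]
Since $\|\nabla u^0\|_{L^2}\lesssim_N1$, Young's inequality yields
\[
\mathcal E'+\mu\|\nabla w\|_{L^2}^2\lesssim_Nh\mathcal E+\eta h+\mu,\qquad\mathcal E(0)\lesssim_N\eta.
\]
By Gronwall's inequality, $\mathcal E(t)+\mu\int_0^t\|\nabla w\|_{L^2}^2\lesssim_N\eta$ for $t\leq1/\eta$. Together with the bounds on $u^K$ and $\nabla u^0$, this proves \eqref{rate} on $[0,1/\eta]$.

\emph{Step 3: times $t\geq1/\eta$.} By \eqref{decay}, both solutions have norm $\lesssim_N\eta^{1/2}$ in $L^2\times\cH$. Lemma \ref{Lenergy} with $(u',f')=0$ and $a=0$ gives
\[
\frac12\frac{\rm d}{{\rm d}t}\big(\|u^\mu\|_{L^2}^2+N\|f^\mu\|_\cH^2\big)+\mu\|\nabla u^\mu\|_{L^2}^2\lesssim_Nh^2\|f^\mu\|_\cH^2.
\]
Integration over $[1/\eta,\infty)$ completes the proof.\hfill$\Box$

\subsection{Proof of Theorem \ref{T3}}

Let $H\phi(\zeta)=\int_0^1\phi(a\zeta)\dd a$. In terms of $b=U-\bar u$, system \eqref{prandtl} reads
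\begin{equation}\label{beq}
\begin{gathered}
(\partial_t+N-\partial_\zeta^2)b=-\cN,\qquad b|_{\zeta=0}=-\bar u,\qquad b|_{t=0}=0,\\
\cN=U\cdot\nabla_yb-(H\dv_yU)Zb+b\cdot\nabla_y\bar u+N\bar nb.
\end{gathered}
\end{equation}
Let $X_*$ denote the norms obtained from $X$ by replacing $|\cdot|_\infty$ with $|\phi|_*=\sup_\zeta(1+\zeta)^2|\phi(\zeta)|$. Lemma \ref{Ladm}(i) and \eqref{gain} apply to them as well.

\begin{lem}\label{LP}
Problem \eqref{beq} has a global solution. At radius $\delta/2$ and for every $s$,
\[
\|b\|_{X^s_*}\lesssim\eps h,\qquad\|\cN\|_{X^s_*}\lesssim_N1,\qquad\|\partial_\zeta b\|_{X^s_*}\lesssim_N\Theta.
\]
\end{lem}

\begin{proof}
Let $T_*(t)=e^{-Nt}e^{t\partial_\zeta^2}$, with the Dirichlet condition. By the Gaussian formula, it is admissible on $|\cdot|_*$ with bound $C\jb te^{-Nt}\lesssim e^{-3Nt/4}$. The operator $\partial_\zeta T_*(t)$ has the same bound multiplied by $t^{-1/2}$. After lifting the boundary value, \eqref{beq} becomes
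\begin{gather*}
b=-\bar ue^{-\zeta}+T_*(t)\big(\bar u(0)e^{-\zeta}\big)+NT_**g,\\
Ng=-\cN+\big(\partial_t\bar u+(N-1)\bar u\big)e^{-\zeta}.
\end{gather*}
Define $\mathcal S_*$ and $\mathcal U_*$ as $\mathcal S$ and $\mathcal U$, with both $X$ and $Y$ replaced by $X_*$ and with radius $r_1(t)$. We repeat the estimates for $u$ in Proposition \ref{Plin}, using \eqref{bg}, $h\leq2N$ and $\int h^2\lesssim1$. This gives
\[
\|b\|_{\mathcal U_*}\lesssim\eps+\|g\|_{\mathcal S_*}.
\]
Each term of $\cN$ has a factor $b$, $\nabla_yb$ or $Zb$, which carries the weight in $\zeta$. The other factor is estimated in $X$. As in \eqref{bil},
\[
N^{-1}\|\cN\|_{\mathcal S_*}\lesssim\big(\eps+\|b\|_{\mathcal U_*}\big)\|b\|_{\mathcal U_*},
\]
with the corresponding estimate for differences. The remaining part of $g$ has $\mathcal S_*$ norm $\lesssim\eps$. For small $\eps_1$, the contraction principle gives a solution with $\|g\|_{\mathcal S_*}\lesssim\eps$. The bound on $\partial_\zeta b$ follows by differentiating the formula for $b$. Since $r_1\geq5\delta/8$, all indices $s$ are controlled at radius $\delta/2$.
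\end{proof}

We now build an approximate solution. Write $\phi^\eta(t,y,z)=\phi(t,y,z/\eta)$. This rescaling commutes with $Z$ and $H$. We write $w=O(\eta)$ if $\|w(t)\|_{E^s_{\delta/2}}\lesssim_N\eta$ for all $t$ and $s$, and $w=O(\eta\Theta)$ if the bound has the extra factor $\Theta(t)$. These classes are stable under $\nabla_y$, $Z$, $H$, and multiplication by functions that are bounded in every $X^s_{\delta/2}$. If $\phi$ is bounded in every $X^s_*$ at radius $\delta/2$, its decay in $\zeta$ gives
\begin{equation}\label{rules}
z\phi^\eta=O(\eta),\qquad(1-e^{-z})\phi^\eta=O(\eta),\qquad e^{-z}\int_0^z\phi^\eta\dd z'=O(\eta).
\end{equation}
Here we used that $\int_0^\zeta$ and the multiplications by $\zeta$, $e^{-z}$ and $(1-e^{-z})/z$ are admissible between the norms concerned.

Set $\Phi=\int_0^zb^\eta\dd z'$ and
\[
u^b=\big(\partial_z(e^{-z}\Phi),\ -e^{-z}\dv_y\Phi\big).
\]
Let $u^r$ be the variational solution of the no-slip Stokes problem
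\[
(\partial_t+N-\mu\Delta)u^r+\nabla p=\mu\Delta u^0,\qquad u^r|_{t=0}=0,
\]
where the force is taken in $H^{-1}(\Omega)$. Put $u^c=u^b+u^r$ and $u^a=u^0+u^c$. The field $u^a$ is divergence free, vanishes on the wall for $t>0$, and equals $u_0$ at $t=0$.

\begin{lem}\label{Lres}
We have $u^c=(b^\eta,0)+O(\eta)$ and $\|u^a\|_{X^s_{\delta/2}}\lesssim\eps h$. Up to a gradient,
\[
(\partial_t+N-\mu\Delta)u^a+u^a\cdot\nabla u^a+Nn_{f^0}u^a-Nj_{f^0}=\mathcal R,\qquad\mathcal R=O(\eta\Theta).
\]
\end{lem}

\begin{proof}
The force $\mu\Delta u^0$ is divergence free in $\Omega$, so $p$ is harmonic. As in Lemma \ref{Lstokes}, $\iota u^r$ solves the damped Dirichlet heat equation with force $\mu(\partial_z^2-\kappa^2)\iota u^0$. The operator $e^{\mu t\Delta_D}\partial_z$ is admissible with bound $C(\mu t)^{-1/2}$. Hence, for $V\in\{X,E\}$,
\[
\|u^r\|_{V^s}\lesssim\eta\,(\Theta e^{-Nt})*\|(u^0,\partial_zu^0)\|_{V^{s+2}}.
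\]
Together with \eqref{bg}, \eqref{rules} and Lemma \ref{LP}, this proves the first two claims.

The equations for $u^0$ and $u^r$ give
\[
\mathcal R=(\partial_t+N-\mu\Delta)u^b+u^a\cdot\nabla u^c+u^c\cdot\nabla u^0+Nn_{f^0}u^c.
\]
Let $\mathfrak d=\partial_t+N-\mu\partial_z^2$. Then
\begin{gather*}
\mathfrak db^\eta=-\cN^\eta,\qquad\mathfrak d\Phi=-\int_0^z\cN^\eta\dd z'-\eta\,\partial_\zeta b|_{\zeta=0},\\
\mathfrak d(e^{-z}\phi)=e^{-z}(\mathfrak d\phi+2\mu\partial_z\phi-\mu\phi).
\end{gather*}
Since $u^b_\parallel=e^{-z}(b^\eta-\Phi)$ and $\mu\partial_zb^\eta=\eta(\partial_\zeta b)^\eta$, we obtain from \eqref{rules}
\[
(\partial_t+N-\mu\Delta)u^b=(-\cN^\eta,0)+O(\eta\Theta).
\]
In the other three terms of $\mathcal R$, write $u^a\cdot\nabla$ in the form \eqref{convect}. Replacing $u^c$ by $(b^\eta,0)$ then costs $O(\eta)$. Moreover,
\[
u^0=(\bar u,0)+zH\partial_zu^0,\qquad n_{f^0}=\bar n+zH\partial_zn_{f^0},\qquad H(z\phi)=z\int_0^1a\phi(az)\dd a.
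\]
By \eqref{bg} and the first rule in \eqref{rules}, replacing $u^0$ and $n_{f^0}$ by their traces also costs $O(\eta)$. The three terms therefore add up to $(\cN^\eta,0)+O(\eta)$, which cancels the leading term above.
\end{proof}

Next we estimate the response of the particles to the layer. Put
\[
t_*=\eta^{-2/3},\qquad G^c=-u^c(M+f^0),\qquad\varphi^c=S*\dv_vG^c.
\]

\begin{lem}\label{Lgraze}
At radius $\delta/2$,
\[
\sup_{t\leq t_*}\|\varphi^c\|_{E^1}+\int_0^{t_*}\|\cJ*\dv_vG^c\|_{E^1}\dd t\lesssim_N\eta^{1/3}.
\]
\end{lem}

\begin{proof}
The $O(\eta)$ part of $u^c$ contributes $\lesssim_N\eta t_*=\eta^{1/3}$. The remaining part $G^b=-(b^\eta,0)(M+f^0)$ has $X^1$ norm $\lesssim h$. If $|\cdot|_\infty$ is replaced by $|\cdot|_2$ in this norm, the bound improves to $\eta^{1/2}h$. By Lemma \ref{Lkin}(i),
\[
\|S(\tau)\dv_vG^b(t)\|_{E^1}\lesssim\Theta(\tau)\Big(\eta^{1/2}+\min\big\{1,\eta^{1/2}\sigma(\tau)^{-1/4}\big\}\Big)h(t).
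\]
The same bound holds for $\cJ(\tau)\dv_v$, with the extra factor $e^{-\tau}$. For $\tau\geq1$, the coefficient of $h(t)$ is $\lesssim\eta^{1/2}$. For $\tau\leq1$, we use
\[
\int_0^1\tau^{-1/2}\min\{1,\eta^{1/2}\tau^{-3/4}\}\dd\tau\lesssim\eta^{1/3}.
\]
Since $h$ is bounded and integrable, both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $w=u^\mu-u^a$ and $\varphi=f^\mu-f^0$. For almost every $k$, $\hat w(k)$ is a variational solution of a no-slip Stokes problem with zero initial value. Subtracting the equations and using \eqref{volterra} and Lemma \ref{Lkin}(ii), we find
\[
w=NR*(g+\cJ*\dv_vG),\qquad\varphi=\varphi^c+\cG*w+S*\dv_vG,
\]
where $G=-u^\mu\varphi-wf^0$ and
\[
g=\cJ*\dv_vG^c-N^{-1}\big(\mathcal R+u^\mu\cdot\nabla w+w\cdot\nabla u^a\big)-n_\varphi u^\mu-n_{f^0}w.
\]
We work on $[0,t_*]$ with radius $r_2(t)\leq\delta/2$. The quantity $D=\int_0^{t_*}\|(g,G)\|_{E^1}\dd t$ is finite by the bounds already proved. The first column of \eqref{table}, together with \eqref{gain} and \eqref{dual}, gives as in Proposition \ref{Plin}
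\[
\frac1N\sup_{t\leq t_*}\|w\|_{E^1}+\int_0^{t_*}\Big(\frac hN\|w\|_{E^2}+h_0\|w\|_{E^1}+h\|\varphi-\varphi^c\|_{E^1}\Big)\dd t\lesssim D.
\]
On the other hand, \eqref{bg} and Lemmas \ref{Lres}, \ref{Lgraze} and \ref{Lprod} give
\[
D\leq C_N\eta^{1/3}+C\eps\int_0^{t_*}\Big(\frac hN\|w\|_{E^2}+h_0\|w\|_{E^1}+h\|\varphi-\varphi^c\|_{E^1}\Big)\dd t,
\]
with $C$ independent of $N$. For small $\eps_1$ we conclude that $D+\sup_{t\leq t_*}\|w\|_{E^1}\lesssim_N\eta^{1/3}$. Since $\Theta*h\lesssim1$, the formula for $\varphi$ now gives
\[
\sup_{t\leq t_*}\|\varphi\|_{E^1}\leq C_N\eta^{1/3}+C\eps\sup_{t\leq t_*}\|\varphi\|_{E^1},
\]
and the last term is absorbed. By \eqref{emb} and Lemma \ref{Lres}, this proves \eqref{expansion} for $t\leq t_*$. For $t\geq t_*$, each of $u^\mu$, $u^0$, $b^\eta$, $f^\mu$ and $f^0$ has $X^0_0$ norm $\lesssim_Nt_*^{-5/4}=\eta^{5/6}$. Thus \eqref{expansion} holds for all times.

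Finally, suppose that $\bar u\not\equiv0$, and choose $t>0$ with $\bar u(t)\not\equiv0$. The function $b(t)$ is continuous and equals $-\bar u(t)$ at $\zeta=0$. Hence $\|b(t)\|_{L^2(\mathcal Q)}>0$ for some bounded set $\mathcal Q$ in the variables $(y,\zeta)$. By \eqref{expansion},
\[
\eta^{-1/2}\|(u^\mu-u^0)(t)\|_{L^2}\geq\|b(t)\|_{L^2(\mathcal Q)}-C_1|\mathcal Q|^{1/2}\eta^{1/3}.
\]
Letting $\mu\to0$ proves the last assertion.
\end{proof}

\appendix
\section{Analytic Tools}

\begin{lem}\label{Lprod}
Let $V\in\{X,E,Y\}$ and $s\geq0$, and let all norms have a common radius $r\leq\delta$. If at most one of $w,w'$ depends on $v$, then
\begin{gather*}
\|ww'\|_{V^s}\lesssim\|w\|_{X^0}\|w'\|_{V^s}+\min\big\{\|w\|_{X^s}\|w'\|_{V^0},\ \|w\|_{V^s}\|w'\|_{X^0}\big\},\\
\|(\nabla_yw,Zw)\|_{V^s}\lesssim\|w\|_{V^{s+1}}.
\end{gather*}
These estimates also hold when $V$ is obtained from $X$ by replacing $|\cdot|_\infty$ with $|\cdot|_2$ or $|\cdot|_*$. The operator $Hw(z)=\int_0^1w(az)\dd a$ is bounded on $X^s$, $E^s$ and $Y^s$. For solenoidal $u$, acting on functions of $x$,
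\begin{equation}\label{convect}
u\cdot\nabla=u_\parallel\cdot\nabla_y-(H\dv_yu_\parallel)Z.
\end{equation}
\end{lem}

\begin{proof}
Leibniz's rule gives $(ww')_{m''}=\sum_{m+m'=m''}w_mw'_{m'}$. The set $Q_\ell+Q_{\ell'}$ meets $Q_{\ell''}$ only if $|\ell''-\ell-\ell'|\leq2$. For such indices the exponential weights are submultiplicative up to a constant, and $\jb{\ell'',m''}^s\lesssim\jb{\ell,m}^s+\jb{\ell',m'}^s$. In each term, use Young's inequality in $k$ and H\"older's inequality in $z$, placing either factor in $L^1_kL^\infty_z$. Summation gives the product estimate.

The derivative estimate follows from $|k|\leq\jb{\ell,m}$ on $Q_\ell$ and from $(Zw)_m=(m+1)w_{m+1}$. The operator $H$ commutes with $Z$, and it is bounded on $L^2$ and $L^\infty$ by Hardy's inequality. Finally, $u_3=-\int_0^z\dv_yu_\parallel\dd z'$ gives \eqref{convect}.
\end{proof}

\begin{lem}\label{Lconv}
Uniformly in $N\geq1$, and for $a\in\{0,1,\frac54\}$,
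\[
(Ne^{-3Nt/4})*h\lesssim h,\qquad(\Theta\jb t^{-a})*h\lesssim\jb t^{-a}.
\]
Moreover, for all $\tau\geq0$,
\begin{equation}\label{dual}
\int_\tau^\infty h(t)\Theta(t-\tau)\dd t\lesssim1,\qquad\int_\tau^\infty h(t)(\Theta h_0)(t-\tau)\dd t\lesssim h_0(\tau).
\end{equation}
\end{lem}

\begin{proof}
For the part $h_0$ of $h$, split the convolutions at $t/2$, and use monotonicity and integrability for \eqref{dual}. For the part $\sqrt Ne^{-Nt/2}$, the first inequality is a direct computation. The others follow from
\[
\int_0^t\Theta(t-\tau)\sqrt Ne^{-N\tau/4}\dd\tau\lesssim1,\qquad\int_\tau^\infty\Theta(t-\tau)\sqrt Ne^{-Nt/2}\dd t\lesssim e^{-N\tau/2},
\]
together with $\jb{t-\tau}^{-a}e^{-\tau/4}\lesssim\jb t^{-a}$.
\end{proof}

\end{document}
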